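\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremmain}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\ord}{\operatorname{ord}}

\title{Logarithmic Models by Residues Along Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{32S65 (37F75)}
\keywords{Singular foliation, logarithmic forms, residues, arcs}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Cano and Corral that a non-dicritical germ of codimension one holomorphic foliation without hidden saddle-nodes has an essentially unique logarithmic model.
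\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to give a short construction of logarithmic models for generalized hypersurfaces. Their existence is due to N. Corral \cite{Cor} in dimension two and to F. Cano and N. Corral \cite{Can-Co} in every dimension. We deduce it from Theorem \ref{teo:main} below. The statement is the following one.

\begin{theoremmain}
Let $\cF$ be a generalized hypersurface on $(\CC^n,0)$. Then $\cF$ admits a logarithmic model.
\end{theoremmain}

Both the hypothesis and the conclusion are tested on holomorphic maps $\phi:(\CC^2,0)\to(\CC^n,0)$. The foliation $\cF$ is a generalized hypersurface when no such map reveals a saddle-node or dicritical behavior (Definition \ref{def:gh}). A foliation is {\em logarithmic} when it is generated by a form $\sum\lambda_i\,df_i/f_i$ with constant coefficients $\lambda_i$. What is required of a model is this:
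\begin{quote}
A {\em logarithmic model} for $\cF$ is a logarithmic foliation $\cL$ such that, whenever $\phi^*\cF$ exists, the foliations $\phi^*\cF$ and $\phi^*\cL$ share their invariant branches and, after reduction of singularities, their Camacho--Sad indices.
\end{quote}

The problem is to find the coefficients $\lambda_i$. In \cite{Can-Co} they are read as residues on a reduction of singularities of $\cF$. The main work is then to show that the resulting divisor comes from $(\CC^n,0)$. This is done by induction on the number of blowing-ups, through equireduction and relative transversality, starting from a separate proof in dimension two.

We stay on $(\CC^n,0)$. Let $\omega$ generate $\cF$, let $f=f_1\cdots f_s$ be a reduced equation of the union $S$ of the invariant hypersurfaces, and put $\eta=\omega/f$. At a general point of $S$ we have $\omega=\rho\,df$ for a number $\rho$. The proof has three steps:
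\begin{itemize}
\item The function $\rho$ has a nonzero limit $\lambda_i$ at the origin along each $f_i=0$. It suffices to check this on arcs, and an arc $\gamma$ lies on a parametrized surface $\gamma(x)+yw$, where classical facts in dimension two apply.
\item On any arc $\gamma\not\subset S$, the form $\gamma^*\eta$ has a simple pole with residue $\sum\lambda_i\ord_0(f_i\circ\gamma)$. The residue is computed by moving the arc off the origin.
\item For a given $\phi$, this formula applied to monomial arcs identifies the indices of $\phi^*\cF$ with those of $\phi^*\sum\lambda_i\,df_i/f_i$.
\end{itemize}
We blow up only points of surfaces, and the case $n=2$ is proved together with the others.

The results on foliations that we quote are also quoted in \cite{Can-Co}. In dimension two they are Seidenberg's reduction of singularities, the multiplicity formula of \cite{Cam-LN-S}, and the blowing-up rule for the Camacho--Sad index. In higher dimension we quote only the separatrix theorem (Theorem \ref{teo:sep}). It supplies the set $S$ and says nothing about the coefficients. Its known proofs do use reduction of singularities beyond dimension two.

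The terminology, and the idea of taking the coefficients from Saito's residue \cite{Sai} of $\omega/f$, come from \cite{Can-Co}. The use of plane sections goes back to \cite{Mat-Mou}. Our contribution is to work with the limit of the residue and with the formula on arcs, in place of the descent from a reduction of singularities.

Sections \ref{sec:arcs} to \ref{sec:two} contain the definitions and the preliminary lemmas. The three steps are carried out in Section \ref{sec:main} in the language of divisors, and Section \ref{sec:log} returns to foliations. Throughout, $n\geq2$.

\section{$\CC$-Divisors and Arcs}\label{sec:arcs}
An {\em arc} is a holomorphic germ $\gamma:(\CC,0)\to(\CC^n,0)$, possibly constant. We write $\gamma\subset X$ when its image lies in $X$. If $S$ is a hypersurface, a holomorphic germ is {\em $S$-transverse} when its image does not lie in $S$.

A {\em $\CC$-divisor} on $(\CC^n,0)$ is a finite sum $\cD=\sum\lambda_iH_i$, with $\lambda_i\in\CC^*$, of distinct irreducible hypersurfaces $H_i$. Its {\em support} is $S=\bigcup H_i$. Let $f_i$ be a reduced equation of $H_i$. For an $S$-transverse map $\phi$ and an arc $\gamma\not\subset S$ we put
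$$
\phi^*\cD=\sum\lambda_i\operatorname{Div}(f_i\circ\phi),\qquad
(\cD,\gamma)=\sum\lambda_i\ord_0(f_i\circ\gamma).
$$

We need two elementary facts of analytic geometry. In both, $\Sigma\subset(\CC^n,0)$ is an analytic germ of codimension at least two that contains the origin.

\begin{lemma}\label{lem:surface}
Let $\gamma$ be an arc and $S$ a hypersurface. There is $w\in\CC^n$ such that the germ
$$
\phi(x,y)=\gamma(x)+yw
$$
is $S$-transverse and $\phi^{-1}(\Sigma)\subset(y=0)$. In particular, $\phi^{-1}(\Sigma)=\{0\}$ if $\gamma\not\subset\Sigma$.
\end{lemma}
\begin{proof}
A representative of $\Sigma$ is a finite union of manifolds $M$ of dimension at most $n-2$. For each of them, the map
$$
(x,y,p)\mapsto (p-\gamma(x))/y\in\CC^n,\qquad y\neq0,\ p\in M,
$$
has a source of dimension at most $n$. By Sard's theorem its fiber over almost every $w$ is countable. For such $w$, the analytic germ $\phi^{-1}(\Sigma)$ is countable outside $y=0$, so it is contained in $y=0$. Moreover, for almost every $w$ the line $\phi(0,y)=yw$ is not contained in $S$.
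\end{proof}

The second fact is a variant of the valuative criterion for integral dependence.

\begin{lemma}\label{lem:limit}
Let $H$ be an irreducible germ of hypersurface and $\rho$ a meromorphic function on $H$, holomorphic on $H\setminus\Sigma$. Suppose that $\rho\circ\gamma$ has a limit in $\CC^*$ for every arc $\gamma\subset H$ with $\gamma\not\subset\Sigma$. Then $\rho(p)$ has a limit in $\CC^*$ as $p\to0$ in $H\setminus\Sigma$.
\end{lemma}
\begin{proof}
The closure $G\subset H\times{\mathbb P}^1$ of the graph of $\rho$ is analytic. Its fiber $\Lambda\subset{\mathbb P}^1$ over the origin is the nonempty set of cluster values of $\rho$. By the curve selection lemma, through each point of this fiber there is a holomorphic curve in $G$ not contained in $\Sigma\times{\mathbb P}^1$. Hence $\Lambda\subset\CC^*$. Being analytic in ${\mathbb P}^1$, the set $\Lambda$ is finite.

Surround the points of $\Lambda$ by discs with disjoint closures. Near the origin, $\rho$ takes its values in their union. Since $H$ is irreducible, the origin has arbitrarily small neighborhoods $V$ in $H$ with $V\setminus\Sigma$ connected. So only one disc occurs, and $\Lambda$ is a point.
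\end{proof}

\section{Generalized Hypersurfaces and Their Residues}\label{sec:gh}
Let $\cF$ be the foliation on $(\CC^n,0)$ generated by an integrable holomorphic $1$-form $\omega$ with coprime coefficients. From now on
$$
\Sigma=\operatorname{Sing}(\cF)\cup\{0\},
$$
which has codimension at least two. The pull-back $\phi^*\cF$ {\em exists} when $\phi^*\omega\neq0$, and it is then the foliation defined by this form. An arc is {\em invariant} when $\gamma^*\omega=0$; this includes the constant arc. A hypersurface is {\em invariant} when it is a union of leaves outside $\Sigma$. Any map with image in such a hypersurface pulls $\omega$ back to zero.

\begin{definition}[See \cite{Can-Co}]\label{def:gh}
The foliation $\cF$ is a {\em generalized hypersurface} if no holomorphic germ $\phi:(\CC^2,0)\to(\CC^n,0)$ has either of the following properties:
\begin{enumerate}
\item[a)] $\phi^*\cF=(dx=0)$ and the arc $x\mapsto\phi(x,0)$ is invariant for $\cF$.
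\item[b)] $\phi^*\cF$ is a saddle-node.
\end{enumerate}
A foliation on $(\CC^2,0)$ is a {\em generalized curve} if its reduction of singularities has no saddle-nodes and only invariant exceptional components.
\end{definition}

\begin{lemma}\label{lem:pullback}
If $\cF$ is a generalized hypersurface and $\phi:(\CC^2,0)\to(\CC^n,0)$ satisfies $\phi^*\omega\neq0$, then $\phi^*\cF$ is a generalized curve.
\end{lemma}
\begin{proof}
Let $\sigma$ be a reduction of singularities of $\phi^*\cF$. The map $\phi\circ\sigma$ sends $\sigma^{-1}(0)$ to the origin. Its germ would have property a) at a general point of a non-invariant exceptional component, and property b) at a saddle-node.
\end{proof}

We use the separatrix theorem in the following form.

\begin{theorem}[See \cite{Can-Ce,Can-M,Fer-M-N}]\label{teo:sep}
A generalized hypersurface has finitely many irreducible invariant hypersurfaces $H_1,\ldots,H_s$, with $s\geq1$. Their union $S$ contains every invariant arc that is not contained in $\Sigma$.
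\end{theorem}

The theorem goes back to Cano and Cerveau \cite[Part IV]{Can-Ce} for $n=3$ and to Cano and Mattei \cite{Can-M} in higher dimension. This precise form can be read, for every $n$, from \cite[Theorem 1.5]{Fer-M-N}, recalled in \cite[\S4.2]{Can-M-RV}. By that result $S$ is a nonempty hypersurface, and after its desingularization the foliation is locally $\sum a_i\,dx_i/x_i=0$, with poles over $S$ and with $\sum m_ia_i(0)\neq0$ for all positive integers $m_i$. The lift of an arc $\gamma\not\subset S$ cannot annihilate such a form.

Let $\cF$ be a generalized hypersurface. Take reduced equations $f_i$ of the $H_i$ and put $f=f_1\cdots f_s$. The form $\eta=\omega/f$ is said to be {\em fully associated} to $\cF$. Up to a unit, it is the only meromorphic generator of $\cF$ with a simple pole along each $H_i$ and no other zero or pole in codimension one.

Near a point of $S\setminus\Sigma$, the hypersurface $S$ is a single local leaf. So there is a coordinate $z$ such that $\omega$ and $f$ are unit multiples of $dz$ and $z$, and
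\begin{equation}\label{eq:regular}
\eta=U\,\frac{dz}{z},\qquad S=(z=0),\qquad U\text{ a unit}.
\end{equation}
The {\em residue} of $\eta$ is the function $\rho=U\vert_S$ on $S\setminus\Sigma$. It satisfies $\omega=\rho\,df$ at every point of $S\setminus\Sigma$. Thus it is independent of $z$, and it is meromorphic on each $H_i$.

\section{Logarithmic Forms and Indices in Dimension Two}\label{sec:two}
Let $\cG$ be a generalized curve, with holomorphic generator $\theta$ having coprime coefficients. By Seidenberg's theorem \cite{Sei} it has a reduction of singularities $\sigma$, which remains one after further blowing-ups. At each point of $\sigma^{-1}(0)$ there are coordinates $u,v$ in which $\sigma^*\cG$ is generated by
\begin{equation}\label{eq:simple}
A\,\frac{du}{u}+B\,\frac{dv}{v},
\end{equation}
where $A$ is a unit and one of the following holds:
\begin{itemize}
\item The point is regular, $B=0$, and the only invariant branch is $u=0$.
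\item The point is singular, $B$ is a unit, $B(0)/A(0)\notin{\mathbb Q}_{<0}$, and the invariant branches are $u=0$ and $v=0$.
\end{itemize}
In both cases $kA(0)+lB(0)\neq0$ for all integers $k,l\geq1$.

\subsection{Fully Associated Forms}
The foliation $\cG$ has a finite and nonzero number of invariant branches. If $g$ is a reduced equation of their union, the multiplicity formula of Camacho, Lins Neto and Sad \cite{Cam-LN-S} states that
\begin{equation}\label{eq:mult}
\nu_0(g)=\nu_0(\theta)+1.
\end{equation}
The next lemma is known. Part a) is due to Rouill\'e \cite{Rou}, and part b) is a branchwise form of the vanishing of the GSV index in \cite{Bru}. The blowing-up argument is that of \cite{Cer,Can-Co}.

\begin{lemma}\label{lem:plane}
Let $\xi=\theta/g$ be fully associated to a generalized curve $\cG$.
\begin{enumerate}
\item[a)] For every arc $\gamma\not\subset(g=0)$, the form $\gamma^*\xi$ has a pole of order exactly one.
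\item[b)] Along each invariant branch, the residue of $\xi$ has a limit in $\CC^*$ at the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be the blowing-up of the origin. Its exceptional divisor $E$ is invariant, so $\pi^*\theta$ vanishes along $E$ to order exactly $\nu_0(\theta)$. By \eqref{eq:mult}, the form $\pi^*\xi$ has a simple pole along $E$. Hence it is fully associated to the generalized curve $\pi^*\cG$ at each point of $E$. By iteration, $\sigma^*\xi$ itself has the shape \eqref{eq:simple} at each point of $\sigma^{-1}(0)$.

An arc as in a) lifts to an arc through one of these points, not contained in the poles. On it, \eqref{eq:simple} becomes $(kA(0)+lB(0)+\cdots)\,dt/t$ for some $k,l\geq1$. This proves a). The strict transform of an invariant branch is one of the polar axes, say $u=0$, and the residue along it is $A(0,v)$. This proves b).
\end{proof}

\subsection{Indices and Divisorial Models}
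We use two properties of the Camacho--Sad index $\CS(\cG,\Gamma)$ of an invariant branch $\Gamma$, see \cite{LNet,Bru}. For the foliation \eqref{eq:simple}, the index of $u=0$ is $-B(0)/A(0)$, and symmetrically for $v=0$ at a singular point. Under the blowing-up $\pi$ of the origin, the strict transform $\Gamma'$ has index $\CS(\cG,\Gamma)-m^2$, where $m=\nu_0(\Gamma)$.

Write a $\CC$-divisor on $(\CC^2,0)$ as $\Delta=\mu\Gamma+R$, with $\Gamma$ not in the support of $R$. If $\mu\neq0$, its {\em index} along $\Gamma$ is
$$
I(\Delta,\Gamma)=-(R,\Gamma)/\mu,
$$
where $(R,\Gamma)$ is the intersection number. We have $\pi^*\Delta=\mu\Gamma'+\mu mE+\pi^*R$, with $(E,\Gamma')=m$ and $(\pi^*R,\Gamma')=(R,\Gamma)$. So this index also drops by $m^2$, and
\begin{equation}\label{eq:difference}
\CS(\pi^*\cG,\Gamma')-I(\pi^*\Delta,\Gamma')=\CS(\cG,\Gamma)-I(\Delta,\Gamma).
\end{equation}

\begin{definition}[\cite{Can-Co}]\label{def:two}
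A $\CC$-divisor $\Delta$ is a {\em divisorial model} for a generalized curve $\cG$ if the branches of its support are exactly the invariant branches of $\cG$, and $I(\Delta,\Gamma)=\CS(\cG,\Gamma)$ for each of them.
\end{definition}

\section{Divisorial Models in Any Dimension}\label{sec:main}
We fix a generalized hypersurface $\cF$ on $(\CC^n,0)$ and keep the notation $\Sigma$, $S$, $H_i$, $f_i$, $\eta$, $\rho$ of Section \ref{sec:gh}.

\begin{definition}[\cite{Can-Co}]\label{def:model}
A {\em divisorial model} for $\cF$ is a $\CC$-divisor $\cD$ with support $S$ such that, for every $S$-transverse $\phi:(\CC^2,0)\to(\CC^n,0)$, the divisor $\phi^*\cD$ is a divisorial model for $\phi^*\cF$ in the sense of Definition \ref{def:two}.
\end{definition}

In this section we prove the following two statements.

\begin{theorem}\label{teo:main}
For each $i$, the limit
$$
\lambda_i=\lim_{p\to0,\ p\in H_i\setminus\Sigma}\rho(p)
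$$
exists in $\CC^*$, and $\cD=\sum_{i=1}^s\lambda_iH_i$ is a divisorial model for $\cF$.
\end{theorem}

\begin{proposition}\label{prop:unique}
The divisorial models for $\cF$ are the divisors $c\cD$ with $c\in\CC^*$. Their pull-backs by $S$-transverse maps from $(\CC^2,0)$ are never zero, so they are non-dicritical in the sense of \cite{Can-Co}.
\end{proposition}

\subsection{The Limit of the Residue}
\begin{lemma}\label{lem:section}
Let $\phi:(\CC^2,0)\to(\CC^n,0)$ be $S$-transverse, with $\phi^{-1}(\Sigma)=\{0\}$. Then $\phi^*\cF$ is a generalized curve, its invariant branches are those of $\phi^{-1}(S)$, and $\phi^*\eta$ is fully associated to it. Along each of these branches, the residue of $\phi^*\eta$ is a positive integer multiple of $\rho\circ\phi$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset(\CC^2,0)$ be any branch. By hypothesis $\phi(\Gamma)\not\subset\Sigma$.

If $\phi(\Gamma)\not\subset S$, Theorem \ref{teo:sep} shows that $\phi^*\omega$ restricts to a nonzero form on $\Gamma$. Since such branches exist, $\phi^*\cF$ exists, and it is a generalized curve by Lemma \ref{lem:pullback}. Moreover $\Gamma$ is not invariant, and $\phi^*\eta$ has neither a zero nor a pole along it.

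If $\phi(\Gamma)\subset S$, apply \eqref{eq:regular} at the image of a point of $\Gamma\setminus\{0\}$. Near that point $z\circ\phi=v^k$, where $v$ is a coordinate defining $\Gamma$ and $k\geq1$ is the order of $f\circ\phi$ along $\Gamma$. Thus $\phi^*\eta=k(U\circ\phi)\,dv/v$. So $\Gamma$ is invariant, and it is a simple pole with residue $k\,\rho\circ\phi$.
\end{proof}

Now take an arc $\gamma\subset H_i$ with $\gamma\not\subset\Sigma$, and choose $\phi(x,y)=\gamma(x)+yw$ by Lemma \ref{lem:surface}. By Lemma \ref{lem:section}, the branch $y=0$ is invariant and the residue of $\phi^*\eta$ along it is $k\,\rho(\gamma(x))$, with $k\geq1$. By Lemma \ref{lem:plane} b), the function $\rho\circ\gamma$ has a limit in $\CC^*$. Lemma \ref{lem:limit} then gives the limit $\lambda_i\in\CC^*$. Hence $\cD=\sum\lambda_iH_i$ is well defined, and its support is $S$.

\subsection{The Residue Along an Arc}
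\begin{proposition}\label{prop:arc}
For every arc $\gamma\not\subset S$, the form $\gamma^*\eta$ has a pole of order exactly one, and
$$
\operatorname{Res}_0\gamma^*\eta=(\cD,\gamma).
$$
In particular, $\gamma$ is not invariant.
\end{proposition}
\begin{proof}
With $w$ as in Lemma \ref{lem:surface}, the arc $\gamma(t)+t^rw$ is not contained in $\Sigma$. For large $r$, replacing $\gamma$ by this arc changes neither the orders of the $f_i\circ\gamma$ nor the polar part of $\gamma^*\eta$. So we may assume that $\gamma\not\subset\Sigma$.

Choose $\phi$ for this arc by Lemma \ref{lem:surface}, so that $\gamma(t)=\phi(t,0)$ and $\phi^{-1}(\Sigma)=\{0\}$. Lemmas \ref{lem:section} and \ref{lem:plane} a) show that the pole has order one.

To compute the residue, fix a small disc $|t|\leq\epsilon$ on which $f\circ\gamma$ vanishes only at $0$, and put $\gamma_c(t)=\phi(t,c)$. For small $c\neq0$, the image of the disc by $\gamma_c$ misses $\Sigma$. By Rouch\'e's theorem, $f_i\circ\gamma_c$ has $\ord_0(f_i\circ\gamma)$ zeros in the disc, counted with multiplicity, and they tend to $0$ with $c$. At such a zero $t_0$, of multiplicity $m$, formula \eqref{eq:regular} shows that $\gamma_c^*\eta$ has residue $m\,\rho(\gamma_c(t_0))$. The points $\gamma_c(t_0)$ lie in $H_i\setminus\Sigma$ and tend to the origin, so $\rho(\gamma_c(t_0))\to\lambda_i$. The residue theorem gives
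$$
\operatorname{Res}_0\gamma^*\eta
=\lim_{c\to0}\frac1{2\pi\sqrt{-1}}\int_{|t|=\epsilon}\gamma_c^*\eta
=\sum_{i=1}^s\lambda_i\ord_0(f_i\circ\gamma).
$$
This is the required formula.
\end{proof}

\subsection{End of the Proof of Existence}\label{sub:end}
Let $\phi:(\CC^2,0)\to(\CC^n,0)$ be any $S$-transverse map. By Proposition \ref{prop:arc} we have $\phi^*\omega\neq0$, so $\phi^*\cF$ is a generalized curve. Choose a reduction of singularities $\sigma$ of $\phi^*\cF$ such that, with $\psi=\phi\circ\sigma$, the curve $N=\psi^{-1}(S)$ has normal crossings.

Fix $q\in\sigma^{-1}(0)$. As $\psi(q)=0$, Proposition \ref{prop:arc} applies to $\psi\circ\gamma$ for every arc $\gamma\not\subset N$ through $q$. Therefore $N$ contains the invariant branches of $\psi^*\cF$ at $q$, and every branch along which $\psi^*\eta$ has a zero or a pole.

Conversely, every branch of $N$ at $q$ is invariant. If $q$ is singular, the two invariant branches exhaust $N$. If $q$ is regular, then $\psi^*\cF=(du=0)$, and a second branch of $N$ could be written $v=0$ in coordinates $u,v$. Its image lies in $S$, so $\psi$ would have property a) of Definition \ref{def:gh}, which is excluded.

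It follows that, at $q$,
$$
\psi^*\eta=u^av^b\Big(A\,\frac{du}u+B\,\frac{dv}v\Big),\qquad
\psi^*\cD=\alpha\,(u=0)+\beta\,(v=0),
$$
with $A,B$ as in \eqref{eq:simple}, $a,b\in{\mathbb Z}$ and $\alpha,\beta\in\CC$. At a regular point $b$, $B$ and $\beta$ are zero. On the arc $(u,v)=(t^k,t^l)$, with $k,l\geq1$, the form becomes
$$
t^{ak+bl}\big(kA(0)+lB(0)+\cdots\big)\frac{dt}t,\qquad kA(0)+lB(0)\neq0.
$$
Proposition \ref{prop:arc} gives $ak+bl=0$ and $kA(0)+lB(0)=k\alpha+l\beta$. Since $k$ and $l$ are arbitrary,
\begin{equation}\label{eq:final}
\psi^*\eta=A\,\frac{du}u+B\,\frac{dv}v,\qquad
\psi^*\cD=A(0)\,(u=0)+B(0)\,(v=0).
\end{equation}
Thus $\psi^*\cD$ is a divisorial model for $\psi^*\cF$ at each point of $\sigma^{-1}(0)$.

A branch of $(\CC^2,0)$ has the same coefficient in $\phi^*\cD$ as its strict transform has in $\psi^*\cD$, and it is invariant exactly when its strict transform is. So the support of $\phi^*\cD$ is the union of the invariant branches of $\phi^*\cF$. The indices agree by \eqref{eq:difference}. Theorem \ref{teo:main} is proved. \qed

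\subsection{Uniqueness}
We prove Proposition \ref{prop:unique}. Multiplication by $c\in\CC^*$ preserves supports and indices, so $c\cD$ is a divisorial model. Its pull-backs are nonzero because a generalized curve has an invariant branch.

Let $\cD'$ be any divisorial model for $\cF$. By Lemma \ref{lem:surface} there is an $S$-transverse $\phi$ with $\phi^{-1}(\Sigma)=\{0\}$. Take $\sigma$ and $\psi$ as above. Definition \ref{def:model}, applied to the germ of $\psi$ at $q\in\sigma^{-1}(0)$, gives $\psi^*\cD'=c_q\,\psi^*\cD$ at $q$ for some $c_q\in\CC^*$. Indeed, either there is a single branch, or there are two and the index fixes the ratio of their coefficients.

The number $c_q$ can be read from the coefficient of any exceptional component through $q$. As $\sigma^{-1}(0)$ is connected, it is a constant $c$, and $\phi^*\cD'=c\,\phi^*\cD$. The curves $\phi^{-1}(H_i)$ are nonempty, and no two share a branch because $H_i\cap H_j\subset\Sigma$ for $i\neq j$. Hence $\cD'=c\cD$. \qed

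\section{Logarithmic Models}\label{sec:log}
Let $\cD=\sum\lambda_iH_i$ be given by Theorem \ref{teo:main}. For any choice of the reduced equations $f_i$, let $\cL$ be the foliation generated by
$$
\eta_0=\sum_{i=1}^s\lambda_i\frac{df_i}{f_i}.
$$
The divisor of residues of $\eta_0$ is a divisorial model for $\cF$, which is the formal definition of a logarithmic model in \cite{Can-Co}. Let us also verify the property stated in our Introduction.

Suppose that $\phi^*\cF$ exists. Then $\phi$ is $S$-transverse, and we take $\sigma$ and $\psi$ as in Subsection \ref{sub:end}. At a point of $\sigma^{-1}(0)$, each $f_i\circ\psi$ is a monomial in $u,v$ times a unit. By \eqref{eq:final},
$$
\psi^*\eta_0=A(0)\,\frac{du}u+B(0)\,\frac{dv}v+dh,
$$
with $h$ holomorphic. Replacing $u$ by $u\exp(h/A(0))$ removes the term $dh$ and preserves the axes. Hence $\phi^*\cL$ exists, and $\sigma$ reduces its singularities. At every point of $\sigma^{-1}(0)$, the foliations $\psi^*\cL$ and $\psi^*\cF$ have the same invariant branches and the same Camacho--Sad indices. In particular, $\phi^*\cL$ and $\phi^*\cF$ have the same invariant branches. So $\cL$ is a logarithmic model for $\cF$, and the Theorem of the Introduction is proved.

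\begin{thebibliography}{99}
\bibitem{Bru} M. Brunella, {\em Some remarks on indices of holomorphic vector fields}, Publ. Mat. 41 (1997), 527--544.
\bibitem{Cam-LN-S} C. Camacho, A. Lins Neto, P. Sad, {\em Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.
\bibitem{Can-Ce} F. Cano, D. Cerveau, {\em Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. 169 (1992), 1--103.
\bibitem{Can-Co} F. Cano, N. Corral, {\em Logarithmic models for non-dicritical foliations}, arXiv:2005.11351 (2020).
\bibitem{Can-M} F. Cano, J.-F. Mattei, {\em Hypersurfaces int\'egrales des feuilletages holomorphes}, Ann. Inst. Fourier 42 (1992), 49--72.
\bibitem{Can-M-RV} F. Cano, J.-F. Mattei, M. Ravara-Vago, {\em Invariant hypersurfaces and nodal components for codimension one singular foliations}, arXiv:1908.08324 (2019).
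\bibitem{Cer} D. Cerveau, {\em Formes logarithmiques et feuilletages non dicritiques}, arXiv:1304.4858 (2013).
\bibitem{Cor} N. Corral, {\em Sur la topologie des courbes polaires de certains feuilletages singuliers}, Ann. Inst. Fourier 53 (2003), 787--814.
\bibitem{Fer-M-N} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, H. Neciosup, {\em On codimension one foliations with prescribed cuspidal separatrix}, J. Differential Equations 256 (2014), 1702--1717; numbering as in arXiv:1306.4695.
\bibitem{LNet} A. Lins Neto, {\em Algebraic solutions of polynomial differential equations and foliations in dimension two}, in Holomorphic Dynamics, Lecture Notes in Math. 1345, Springer, 1988, 192--232.
\bibitem{Mat-Mou} J.-F. Mattei, R. Moussu, {\em Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 469--523.
\bibitem{Rou} P. Rouill\'e, {\em Th\'eor\`eme de Merle: cas des 1-formes de type courbes g\'en\'eralis\'ees}, Bol. Soc. Brasil. Mat. 30 (1999), 293--314.
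\bibitem{Sai} K. Saito, {\em Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.
\bibitem{Sei} A. Seidenberg, {\em Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.
\end{thebibliography}
\end{document}
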